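\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the semiboundedness criterion\\ for oscillator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neeb and Zellner proved that a generalized oscillator group has a non-trivial
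semibounded unitary representation exactly when it has a non-trivial
semi-equicontinuous coadjoint orbit. Equivalently, it embeds densely into a
standard oscillator group, or its Lie algebra is a double extension of a
euclidean space. We give a short, self-contained proof of these equivalences
for arbitrary locally convex symplectic spaces, with no restriction on the
spectrum of the generator. A discriminant turns the orbit condition into one
inequality, a spectral projection turns this inequality into the embedding,
and completing a square on coherent vectors gives semiboundedness.
\end{abstract}

\tableofcontents

\section*{Introduction}

Semiboundedness is a form of the positive energy condition that is stable under
small changes of the generator. Let $G$ be a locally convex Lie group with Lie
algebra $\g$, and let $(\pi,\cH)$ be a unitary representation whose space
$\cH^\infty$ of smooth vectors is dense. For $\psi\in\cH^\infty$, let
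$\dd\pi(X)\psi$ be the derivative of $g\mapsto\pi(g)\psi$ at the identity in the
direction $X\in\g$. Then $\pi$ is {\it semibounded} if
\[ s_\pi(X):=\sup\{\la i\dd\pi(X)\psi,\psi\ra : \psi\in\cH^\infty,\ \|\psi\|=1\} \]
has a finite upper bound on a non-empty open subset of $\g$. If $G$ has an
exponential function, then $s_\pi(X)$ is the supremum of the spectrum of the
closure of $i\dd\pi(X)$. Similarly, the coadjoint orbit of a continuous linear
functional $\lambda\in\g'$ is {\it semi-equicontinuous} if there are a non-empty
open set $\Omega\subseteq\g$ and a constant $C$ with
\begin{equation}\label{eq:seq}
 \lambda(\Ad(g)X)\ge -C \quad\text{for}\quad g\in G,\ X\in\Omega .
\end{equation}
An orbit is {\it trivial} if it is a single point.

We consider the following groups. Let $V\ne\{0\}$ be a real locally convex space,
$\omega$ a continuous non-degenerate alternating form on $V$, and $\gamma$ a
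smooth linear action of $\R$ on $V$ preserving $\omega$. Put $D:=\gamma'(0)$. The
{\it (generalized) oscillator group} $G=G(V,\omega,\gamma)$ and its Lie algebra
$\g$ are both $\R\times V\times\R$, with
\begin{align*}
(z,x,t)(z',x',t')&=\big(z+z'+\tfrac12\omega(x,\gamma(t)x'),\ x+\gamma(t)x',\ t+t'\big),\\
[(z,x,t),(z',x',t')]&=\big(\omega(x,x'),\ tDx'-t'Dx,\ 0\big).
\end{align*}
We do not assume that $V$ is complete, that $D(V)$ is dense, or that $G$ has an
exponential function.

The main theorem of Neeb and Zellner (\cite[Thm.~5.9]{NZ13}) says that $G$ has a
semibounded representation with $\dd\pi([\g,\g])\neq\{0\}$ if and only if it has a
non-trivial semi-equicontinuous coadjoint orbit, and if and only if it embeds
densely into a standard oscillator group. They also express this by a positivity
condition and in terms of double extensions (\cite[Thms.~2.8, 3.2]{NZ13}).
Theorem~\ref{thm:main} below contains all three results. Our proof is organized
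around the condition that, for some $0$-neighborhood $U\subseteq V$,
\begin{equation}\label{eq:P}
 \omega(x,v)^2\le\omega(Dv,v)\quad\text{for}\quad x\in U,\ v\in V. \tag{P}
\end{equation}

The only earlier proof that we know is the one in \cite{NZ13}; the later paper
\cite{Ze15} quotes the theorem from there. We shorten each of its three stages.
In Section~\ref{sec:1}, one symmetrization and one discriminant lead from
\eqref{eq:seq} to \eqref{eq:P}. This replaces the theory of orbits of nilpotent
and $2$-step solvable algebras and the minimization of quadratic polynomials in
\cite[\S\S1, 2]{NZ13}. In Sections~\ref{sec:2} and~\ref{sec:3}, the embedding is
written down as the composition of a Riesz map with a spectral projection. The
projection discards the kernel of the generator and lands in a space that is
already complex. Thus we need not analyze the closures of $D$ in two completions,
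prove them injective, or transfer a complex structure
(\cite[\S\S3, 4]{NZ13}). In Section~\ref{sec:4}, a single identity bounds $s_\pi$
on a whole half space for the Fock representation. It replaces the holomorphic
contraction semigroup and the approximation by adjoint orbits in
\cite[Prop.~5.4, Lem.~5.7]{NZ13}, and smoothness is visible from the formulas.
Apart from calculus and elementary Hilbert space theory, we use only Stone's
theorem and the spectral theorem.

The individual devices have earlier sources. From \cite{NZ13} we keep the map
$\eta$ and the Lorentzian cone of Section~\ref{sec:2}, the use of the positive
spectral subspace and of the Fock representation, and the passage from
representations to orbits. Positive energy quantization of linear dynamics is
much older (\cite{We69}, \cite{BSZ92}, \cite{DG09}). Condition \eqref{eq:P} is a
relative of the Cauchy--Schwarz estimate of Janssens and Neeb
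(\cite[Lem.~3.10]{JN21}), and Zellner averages the adjoint action over $\pm v$ in
his study of invariant cones (\cite[\S2.2]{Ze15}). Completing the square is the
usual way to bound a van Hove Hamiltonian (\cite[\S A.1.7]{De13}); the resulting
bound agrees with those obtained by approximation in \cite[Lem.~5.7]{NZ13} and
\cite[\S2.3]{Ze15}. Our contribution is the shorter route through these ideas.

\section{From coadjoint orbits to an inequality}\label{sec:1}

Here we show that a non-trivial semi-equicontinuous orbit forces \eqref{eq:P} for
$D$ or for $-D$.

\begin{rem}\label{rem:basic}
(a) The map $(z,x,t)\mapsto(z,x,-t)$ is an isomorphism from $G(V,\omega,\gamma)$
onto $G(V,\omega,\gamma^{-1})$, where $\gamma^{-1}(t):=\gamma(-t)$ has generator
$-D$. It fixes the elements $(z,0,0)$.

(b) Every element of $G$ is joined to the identity by a smooth curve $g_s$, and
$\frac{d}{ds}\Ad(g_s)X=[\xi_s,\Ad(g_s)X]$, where $\xi_s$ is the right logarithmic
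derivative. Hence the orbit of $\lambda$ is trivial if and only if
$\lambda([\g,\g])=\{0\}$. Likewise, a continuous bilinear form on $\g$ for which
all operators $\operatorname{ad}X$ are skew-symmetric is $\Ad(G)$-invariant.

(c) Differentiating the conjugation by $(0,v,0)$ gives
\[ \Ad(0,v,0)(z,x,t)=\big(z+\omega(v,x)+\tfrac t2\,\omega(Dv,v),\ x-tDv,\ t\big). \]
\end{rem}

\begin{prop}\label{prop:ineq}
If $G$ has a non-trivial semi-equicontinuous coadjoint orbit, then \eqref{eq:P}
holds for $D$ or for $-D$.
\end{prop}

\begin{proof}
Let $\lambda(z,x,t)=az+\alpha(x)+bt$ have a non-trivial orbit and satisfy
\eqref{eq:seq}. Choose $X_0=(z_0,x_0,t_0)\in\Omega$ with $t_0\ne0$ and a
$0$-neighborhood $U=-U$ in $V$ with $X_0+(0,U,0)\subseteq\Omega$. Fix $c>0$ with
$c\ge C+\lambda(X_0)$. For $g=(0,v,0)$ and $X=X_0+(0,x,0)$, where $v\in V$ and
$x\in U$, inequality \eqref{eq:seq} yields
\begin{equation}\label{eq:poly}
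 c+\big(\alpha(x)+a\,\omega(v,x_0)-t_0\alpha(Dv)\big)
 +a\,\omega(v,x)+\tfrac{at_0}{2}\,\omega(Dv,v)\ge0 .
\end{equation}
If $a=0$, then the linear function $-t_0\,\alpha\circ D$ is bounded from below,
hence zero, and $\lambda$ vanishes on $[\g,\g]$. Therefore $a\ne0$.

Averaging \eqref{eq:poly} over $(x,v)$ and $(-x,-v)$ removes the terms in the large
parentheses. After replacing $v$ by $rv$, we are left with
\[ c+r\,a\,\omega(v,x)+r^2\,\tfrac{at_0}{2}\,\omega(Dv,v)\ge0
 \quad\text{for all } r\in\R. \]
The discriminant is non-positive, that is, $\omega(x,v)^2\le k\,\omega(Dv,v)$ with
$k:=2ct_0/a\neq0$. This is \eqref{eq:P} for $\operatorname{sgn}(k)D$ and the
neighborhood $|k|^{-1/2}U$.
\end{proof}

\section{The energy form and double extensions}\label{sec:2}

We now restate \eqref{eq:P} in terms of the {\it energy form}
$Q(v,w):=\omega(Dv,w)$ and relate it to double extensions. The form $Q$ is
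continuous and $\gamma$-invariant. It is symmetric because
$\omega(Dv,w)+\omega(v,Dw)=0$. If it is positive definite, we denote the
corresponding real Hilbert completion of $V$ by $V_Q$.

\begin{lem}\label{lem:eta}
Condition \eqref{eq:P} holds if and only if $Q$ is positive definite and there is a
continuous linear map $\eta\colon V\to V_Q$ with $Q(\eta x,v)=\omega(x,v)$ for
$x,v\in V$. In this case $\gamma$ extends to a strongly continuous orthogonal group
$R$ on $V_Q$, and
\begin{equation}\label{eq:eta}
 \eta\gamma(t)=R(t)\eta,\qquad \eta Dx=x,\qquad \omega(x,y)=-Q(\eta Dx,\eta y).
\end{equation}
\end{lem}

\begin{proof}
Assume \eqref{eq:P}. Since $U$ spans $V$ and $\omega$ is non-degenerate, $Q$ is
positive definite and each functional $\omega(x,\cdot)$ is $Q$-bounded. The Riesz
theorem gives $\eta$, which is continuous because $\|\eta x\|_Q\le1$ on $U$.
Conversely, given $\eta$, the Cauchy--Schwarz inequality yields \eqref{eq:P} with
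$U=\{x:\|\eta x\|_Q\le1\}$.

The operators $\gamma(t)$ are $Q$-isometric and have continuous orbits, so $R$
exists. The first identity in \eqref{eq:eta} follows from the invariance of $Q$ and
$\omega$, and the second from $Q(\eta Dx,v)=\omega(Dx,v)=Q(x,v)$. Finally,
$Q(\eta Dx,\eta y)=Q(\eta y,x)=\omega(y,x)$.
\end{proof}

\begin{defn}
Let $\kappa$ be a continuous scalar product on a real locally convex space $V_1$,
and let $D_1$ be a continuous $\kappa$-skew-symmetric operator on $V_1$. The
{\it double extension} $\g(V_1,\kappa,D_1)$ is $\R\times V_1\times\R$ with
\[ [(z,x,t),(z',x',t')]=\big(\kappa(D_1x,x'),\ tD_1x'-t'D_1x,\ 0\big). \]
\end{defn}

\begin{prop}\label{prop:double}
{\rm(a)} If \eqref{eq:P} holds for $D$ or $-D$, then $\g\cong\g(V,\kappa,D)$ for some
$\kappa$.

{\rm(b)} If $\g$ is isomorphic, as a topological Lie algebra, to a double extension,
then $G$ has a non-trivial semi-equicontinuous coadjoint orbit.
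\end{prop}

\begin{proof}
(a) Apply Lemma~\ref{lem:eta} to $\gamma^{\pm1}$. The map $\eta$ is injective since
$\omega$ is non-degenerate, so $\kappa(x,y):=Q(\eta x,\eta y)$ is a continuous scalar
product. By \eqref{eq:eta}, $\kappa(Dx,y)=\mp\omega(x,y)$. Thus $D$ is
$\kappa$-skew-symmetric and $(z,x,t)\mapsto(\mp z,x,t)$ is the required isomorphism.

(b) Use the coordinates of $\g(V_1,\kappa,D_1)$ on $\g$ and put
$q(X,X'):=zt'+z't+\kappa(x,x')$. The expression
\[ q([X,X'],X'')=t''\kappa(D_1x,x')+t\,\kappa(D_1x',x'')+t'\kappa(D_1x'',x) \]
is alternating, so $q$ is $\Ad(G)$-invariant. The coordinate $z$ has no zero on
$\{X:q(X,X)<0\}$. As $G$ is connected, the non-empty open set
$\Omega:=\{X: q(X,X)<0,\ z>0\}$ is therefore invariant. Hence $\lambda(X):=z$
satisfies \eqref{eq:seq} with $C=0$. Since $\g$ is not abelian, $D_1\ne0$, so
$\lambda$ does not vanish on $[\g,\g]$.
\end{proof}

\section{Embeddings into standard oscillator groups}\label{sec:3}

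In this section we obtain the embedding by composing $\eta$ with a spectral
projection. Complex scalar products are linear in the first argument. For an
operator $L$ on a Hilbert space, $\cD^\infty(L):=\bigcap_n\cD(L^n)$ carries the
topology defined by the seminorms $\|L^nv\|$, $n\ge0$.

\begin{defn}
Let $A\ge0$ be an injective selfadjoint operator on a complex Hilbert space $\cK$.
The {\it standard oscillator group} of $A$ is $G_A:=G(V_A,\omega_A,\gamma_A)$, where
\[ V_A:=\cD^\infty(A),\qquad \gamma_A(t):=e^{-itA},\qquad
 \omega_A(v,w):=-2\Re\la -iAv,w\ra=-2\Im\la Av,w\ra . \]
\end{defn}

This is the notion of \cite[Def.~5.5]{NZ13}, because $\omega_A$ is non-degenerate
exactly when $A$ is injective. The space $V_A$ is Fr\'echet. The action
$(t,v)\mapsto\gamma_A(t)v$ on it is continuous, with derivative
$\gamma_A(t)(w-isAv)$ in the direction $(s,w)$, so it is smooth by induction.

We shall use the following classical lemma twice (cf.\ \cite{Po72}). Its proof is
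the differential equation argument of \cite[Thm.~VIII.10]{RS80} and \cite{Ch73}.

\begin{lem}\label{lem:dense}
Let $L$ be a skew-adjoint operator on a Hilbert space $\cH$, and let
$W\subseteq\cD^\infty(L)$ be a real subspace which is dense in $\cH$ and invariant
under all $e^{tL}$. Then $W$ is dense in $\cD(L)$ for the graph norm, and it is
dense in $\cD^\infty(L)$.
\end{lem}

\begin{proof}
Since $\|(1-L)^nv\|^2=\sum_{k=0}^n\binom nk\|L^kv\|^2$, it suffices to show that
$(1-L)^nW$ is dense in $\cH$ for each $n$. Suppose that
$\Re\la(1-L)^nW,\xi\ra=\{0\}$. For $w\in W$, the function
$f(t):=\Re\la e^{tL}w,\xi\ra$ solves $(1-\frac d{dt})^nf=0$, so it is a polynomial
times $e^t$. It is also bounded, hence zero. Thus $\Re\la W,\xi\ra=\{0\}$ and
$\xi=0$.
\end{proof}

\begin{prop}\label{prop:embed}
If \eqref{eq:P} holds, then there are a standard oscillator group $G_A$ and a
continuous real linear injection $\iota\colon V\to V_A$ with dense range such that
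\[ \iota_G\colon G\to G_A,\qquad (z,x,t)\mapsto(z,\iota x,t) \]
is a morphism of Lie groups.
\end{prop}

\begin{proof}
Let $\sigma$ be the conjugation of the complex Hilbert space $(V_Q)_\C$, and write
the complex linear extension of $R(t)$ as $e^{-itB}$ with $B$ selfadjoint. Let $P$
be the spectral projection of $B$ for $]0,\infty[$. Since $\sigma$ is antilinear
and commutes with $R$, we have $\sigma B\sigma=-B$. So $\sigma P\sigma$ is the
spectral projection for $]-\infty,0[$. Put
\[ \cK:=\operatorname{im}P,\qquad A:=B|_{\cK},\qquad \iota:=P\circ\eta . \]
Then $A$ is non-negative and injective, and $\iota\gamma(t)=\gamma_A(t)\iota$.
Differentiating $\eta\gamma(t)x=R(t)\eta x$ shows that $\eta x\in\cD(B)$ and
$\eta Dx=-iB\eta x$. Hence $A^n\iota x=i^n\iota D^nx$ for all $n$, so $\iota$ maps
$V$ continuously into $V_A$.

The vector $\eta Dx$ is fixed by $\sigma$. It lies in the range of $B$, on which
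$P+\sigma P\sigma$ is the identity. Thus $\eta Dx=\iota Dx+\sigma\iota Dx$, and
\eqref{eq:eta} gives
\[ \omega(x,y)=-\la \iota Dx+\sigma\iota Dx,\eta y\ra
 =-2\Re\la\iota Dx,\iota y\ra=\omega_A(\iota x,\iota y). \]
Therefore $\iota$ is injective and $\iota_G$ is a morphism of Lie groups.

Finally, $\eta(V)\supseteq\eta(DV)=V$ is dense in $V_Q$, and $P(V_Q)=\cK$ because
$\xi=P(\xi+\sigma\xi)$ for $\xi\in\cK$. So $\iota(V)$ is dense in $\cK$, and hence in
$V_A$ by Lemma~\ref{lem:dense}.
\end{proof}

\section{Semibounded representations}\label{sec:4}

It remains to see that the Fock representation of $G_A$ pulls back to a semibounded
representation of $G$. We then assemble the theorem.

\subsection{Completing the square on coherent vectors}

Let $G_A$ be standard and put $\beta(v,w):=\la Av,w\ra$, so that
$\omega_A=-2\Im\beta$. Let $\overline\cK$ be the conjugate Hilbert space, in which
$\la\overline v,\overline w\ra=\la w,v\ra$. The {\it coherent vectors}
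\[ \eps(v):=\sum_{n\ge0}\frac1{\sqrt{n!}}\big(\overline{A^{1/2}v}\big)^{\otimes n}
 \in\bigoplus_{n\ge0}\overline\cK^{\otimes n},\qquad v\in V_A, \]
satisfy $\la\eps(v),\eps(w)\ra=e^{\beta(w,v)}$. Let $\cE$ be their complex span and
$\cH$ its closure. The map $\eps\colon V_A\to\cH$ is smooth, since it is a continuous
real linear map followed by a power series with infinite radius of convergence.

For $x\in V_A$ and $t\in\R$, the assignments
\[ T(x)\eps(v):=e^{-\frac12\beta(x,x)-\beta(x,v)}\eps(x+v),\qquad
 \Gamma(t)\eps(v):=\eps(\gamma_A(t)v) \]
preserve scalar products and have total range, so they define unitary operators on
$\cH$. Evaluation on $\eps(v)$ gives
\[ T(x)T(y)=e^{\frac i2\omega_A(x,y)}T(x+y),\qquad
 \Gamma(t)T(x)=T(\gamma_A(t)x)\Gamma(t). \]
Hence $\pi_A(z,x,t):=e^{iz}T(x)\Gamma(t)$ is a unitary representation of $G_A$, the
{\it Fock representation}. The formulas show that $\cE$ is invariant and consists
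of smooth vectors.

\begin{prop}\label{prop:fock}
Let $\iota\colon V\to V_A$ be a continuous real linear map for which $\iota_G$ is a
morphism of Lie groups. Then $\pi:=\pi_A\circ\iota_G$ satisfies
$\pi(z,0,0)=e^{iz}\mathbf 1$ and
\[ s_\pi(z,y,t)\le\frac{\|\iota y\|^2}{t}-z\quad\text{for}\quad t>0 . \]
In particular, $\pi$ is semibounded.
\end{prop}

\begin{proof}
The dense subspace $\cE$ consists of smooth vectors for $\pi$, and
$\pi(z,0,0)=e^{iz}\mathbf 1$ by definition. The matrix coefficients of $\pi_A$ are
\[ \la\pi_A(z,x,t)\eps(v),\eps(w)\ra
 =\exp\big(iz-\tfrac12\beta(x,x)-\beta(x,\gamma_A(t)v)+\beta(w,x+\gamma_A(t)v)\big). \]
Fix $Y=(z,y,t)\in\g$ with $t>0$, and put $x:=\iota y$, $X:=(z,x,t)$ and
$m:=z-\|x\|^2/t$. Differentiation at the identity in the direction $X$ gives
\begin{align*}
 \la-i\dd\pi(Y)\eps(v),\eps(w)\ra
 &=\big(z+i\la x,Av\ra-i\la Aw,x\ra+t\la Aw,Av\ra\big)\la\eps(v),\eps(w)\ra\\
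 &=\big(m+\tfrac1t\la tAw+ix,\,tAv+ix\ra\big)\la\eps(v),\eps(w)\ra .
\end{align*}
For $\psi=\sum_jc_j\eps(v_j)\in\cE$, it follows that
\begin{equation}\label{eq:square}
 \la-i\dd\pi(Y)\psi,\psi\ra
 =m\|\psi\|^2+\frac1t\Big\|\sum_jc_j\,\overline{(tAv_j+ix)}\otimes\eps(v_j)\Big\|^2
 \ge m\|\psi\|^2 .
\end{equation}

We have to extend this inequality to all smooth vectors of $\pi$. As $V_A$ is
complete, $u(s):=\int_0^s\gamma_A(rt)x\,dr$ exists in $V_A$. The identity
$u(s+r)=u(s)+\gamma_A(st)u(r)$ shows that
\[ g(s):=\Big(sz+\frac12\int_0^s\omega_A(u(r),u'(r))\,dr,\ u(s),\ st\Big) \]
is a smooth one-parameter subgroup of $G_A$, and $g'(0)=X$. The skew-adjoint
generator $L$ of $\pi_A(g(s))$ agrees with $\dd\pi(Y)$ on $\cE$, and $\cE$ is a core
for $L$ by Lemma~\ref{lem:dense}. So \eqref{eq:square} gives $-iL\ge m$. Since
$\dd\pi(Y)$ is a skew-symmetric extension of $L|_{\cE}$, we have
$\dd\pi(Y)\subseteq-(L|_{\cE})^*=L$. Hence $s_\pi(Y)\le-m$.
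\end{proof}

\subsection{The equivalence theorem}

\begin{thm}[Neeb--Zellner]\label{thm:main}
Let $G=G(V,\omega,\gamma)$ be a generalized oscillator group with $V\ne\{0\}$. Each
of the following conditions implies all the others.
\begin{description}
\item[\rm(a)] Some semibounded unitary representation $\pi$ of $G$ satisfies
 $\pi(z,0,0)=e^{iz}\mathbf 1$ for all $z\in\R$.
\item[\rm(b)] Some semibounded unitary representation $\pi$ of $G$ satisfies
 $\dd\pi([\g,\g])\ne\{0\}$.
\item[\rm(c)] Some non-trivial coadjoint orbit of $G$ is semi-equicontinuous.
\item[\rm(d)] With $\gamma$ replaced by $\gamma^{-1}$ if necessary, there are a
 standard oscillator group $G_A$ and a continuous linear injection
 $\iota\colon V\to V_A$ with dense range such that $\iota_G\colon G\to G_A$ is a
 morphism of Lie groups.
\item[\rm(e)] Condition \eqref{eq:P} holds for $D$ or for $-D$.
\item[\rm(f)] With $D$ replaced by $-D$ if necessary, $Q$ is positive definite, all
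 functionals $\omega(x,\cdot)$ are $Q$-continuous, and the map
 $\eta\colon V\to V_Q$ representing them is continuous.
\item[\rm(g)] The topological Lie algebra $\g$ is isomorphic to a double extension.
\end{description}
In {\rm(g)} the double extension can be chosen of the form $\g(V,\kappa,D)$.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b): As $\omega\ne0$, the element $(1,0,0)$ is a commutator, and
$\dd\pi(1,0,0)=i\mathbf 1$.

(b)$\Rightarrow$(c): By polarization, there is a unit vector $\psi\in\cH^\infty$ for
which the continuous real functional $\lambda(X):=\la-i\dd\pi(X)\psi,\psi\ra$ does not
vanish on $[\g,\g]$. Its orbit is non-trivial by Remark~\ref{rem:basic}(b). It is
semi-equicontinuous because
\[ \lambda(\Ad(g)X)=\la-i\dd\pi(X)\pi(g)^{-1}\psi,\pi(g)^{-1}\psi\ra\ge-s_\pi(X). \]

(c)$\Rightarrow$(e)$\Rightarrow$(d)$\Rightarrow$(a): In view of
Remark~\ref{rem:basic}(a), these are Propositions~\ref{prop:ineq}, \ref{prop:embed}
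and~\ref{prop:fock}.

(e)$\Leftrightarrow$(f): This is Lemma~\ref{lem:eta}.

(e)$\Rightarrow$(g)$\Rightarrow$(c): This is Proposition~\ref{prop:double}, which
also gives the last assertion.
\end{proof}

\begin{thebibliography}{BSZ92}

\bibitem[BSZ92]{BSZ92} Baez, J.~C., I.~E.~Segal, and Z.~Zhou, ``Introduction to
Algebraic and Constructive Quantum Field Theory,'' Princeton University Press, 1992.

\bibitem[Ch73]{Ch73} Chernoff, P.~R., {\it Essential self-adjointness of powers of
generators of hyperbolic equations}, J. Funct. Anal. {\bf 12} (1973), 401--414.

\bibitem[De13]{De13} Derezi\'nski, J., {\it Quantum fields with classical
interactions}, arXiv:1307.1162.

\bibitem[DG09]{DG09} Derezi\'nski, J., and C.~G\'erard, {\it Positive energy
quantization of linear dynamics}, arXiv:0906.5479.

\bibitem[JN21]{JN21} Janssens, B., and K.-H.~Neeb, {\it Positive energy
representations of gauge groups I: Localization}, arXiv:2108.03501.

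\bibitem[NZ13]{NZ13} Neeb, K.-H., and C.~Zellner, {\it Oscillator algebras with
semi-equicontinuous coadjoint orbits}, Differential Geom. Appl. {\bf 31} (2013),
268--283; arXiv:1110.1550.

\bibitem[Po72]{Po72} Poulsen, N.~S., {\it On $C^\infty$-vectors and intertwining
bilinear forms for representations of Lie groups}, J. Funct. Anal. {\bf 9} (1972),
87--120.

\bibitem[RS80]{RS80} Reed, M., and B.~Simon, ``Methods of Modern Mathematical
Physics I: Functional Analysis,'' revised edition, Academic Press, 1980.

\bibitem[We69]{We69} Weinless, M., {\it Existence and uniqueness of the vacuum for
linear quantized fields}, J. Funct. Anal. {\bf 4} (1969), 350--379.

\bibitem[Ze15]{Ze15} Zellner, C., {\it Complex semigroups for oscillator groups},
arXiv:1506.06240.

\end{thebibliography}

\end{document}
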